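\documentclass[a4paper,twoside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{thm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\rad}{rad}

\title{On points of low degree on Fermat curves of large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_n$ be the Fermat curve $x^n+y^n=z^n$ and assume the uniform $abc$-conjecture for number fields. Then for all sufficiently large primes $p$, we prove that every point of $F_p$ of degree at most $p-2$ lies on the line $x+y=z$, as predicted by Debarre and Klassen. More generally, every point of $F_n$ with multiplicatively independent coordinates and of degree $k\leq n^{2-\epsilon}$ is cut out by a plane curve of degree about $k/n$, once $n$ is large. Under the same hypothesis, we show that the Cauchy--Mirimanoff polynomial $E_n$ is irreducible for all large $n$. Without it, we show that the irreducible factors of $E_p$ have degree $\gg p^{1/3}(\log p)^{-2/3}$.
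\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$, let $F_n\subset\mathbb{P}^2$ be the Fermat curve $x^n+y^n=z^n$, and call $[\Q(P):\Q]$ the degree of an algebraic point $P$. To extend Fermat's Last Theorem to number fields is to describe the points of $F_n$ of small degree. When $n=p$ is prime, the rational lines through $(0:1:1)$ cut out infinitely many points of degree $p-1$. Debarre and Klassen \cite{DK} proved that only finitely many points have smaller degree when $p\geq7$, and they suggested that all of these lie on the line $\ell:x+y=z$; see also \cite{OS}. This is known for $p=5$ and $p=7$ \cite{GR,KT,Tz1}, and for points of degree at most $5$ when $p=11$ \cite{GR}. The results that we know for large $p$ concern special fields, fixed before $p$ is chosen; see, for instance, \cite{FS,OS}. We prove the Debarre--Klassen conjecture for all large $p$, assuming the uniform $abc$-conjecture.

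To state this hypothesis, write $h(\cdot)$ for the absolute logarithmic Weil height. For a number field $L$ with discriminant $\Delta_L$ and for $a,b,c\in L^*$, put
\[
\rho(L)=\frac{\log|\Delta_L|}{[L:\Q]}\qquad\text{and}\qquad \rad_L(a:b:c)=\frac{1}{[L:\Q]}\sum_{\mathfrak{p}}\log N(\mathfrak{p}),
\]
where $\mathfrak{p}$ runs over the primes of $L$ at which the valuations of $a,b,c$ are not all equal. Given $\kappa>1$, we say that $abc(\kappa)$ holds if there is a constant $B\geq0$ such that
\[
h(a:b:c)\leq\kappa\big(\rad_L(a:b:c)+\rho(L)\big)+B
\]
for all number fields $L$ and all $a,b,c\in L^*$ with $a+b=c$. The \emph{uniform $abc$-conjecture} of Granville and Stark \cite{GS} asserts that $abc(\kappa)$ holds for every $\kappa>1$.

Let $\omega$ be a primitive sixth root of unity. For primes $p\geq5$, the five points
\[
(0:1:1),\quad(1:0:1),\quad(1:-1:0),\quad(\omega:\omega^{-1}:1),\quad(\omega^{-1}:\omega:1)
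\]
lie on both $F_p$ and $\ell$. We call them the \emph{trivial points}.

\begin{thm}\label{thm:DK}
Assume the uniform $abc$-conjecture. Then for all sufficiently large primes $p$, the points of $F_p$ of degree at most $p-2$ are exactly the points of $F_p\cap\ell$. They consist of:
\begin{enumerate}
\item[\textup{(1)}] the five trivial points,
\item[\textup{(2)}] one further Galois orbit, which has $p-7$ points if $p\equiv1\pmod3$ and $p-5$ points if $p\equiv2\pmod 3$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm:DK} is conditional, and it says nothing about small primes. We do not prove the Debarre--Klassen conjecture unconditionally for any new $p$. The proof needs $abc(\kappa)$ for only one $\kappa<4/3$.
\end{rem}

\begin{rem}\label{rem:half}
It is well known that $abc$ implies Fermat's Last Theorem for large exponents over a fixed number field \cite{Br}; for recent statistical results under $abc$, see \cite{KS}. To let the field vary, one can use Silverman's inequality \cite{Si}, which says that
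\[\rho(\Q(P))\leq(2k-2)h(P)+\log k\]
when $P$ has degree $k$. Together with the uniform $abc$-conjecture, it gives $k\geq(1/2-o(1))n$ for the points of $F_n$ whose height is not too small. This falls short by a factor of two, and it does not locate the points. We recover that factor in Proposition \ref{prop:disc}, by subtracting from the bound a multiple of the Mahler measure of a curve through $P$.
\end{rem}

Part (2) of Theorem \ref{thm:DK} is itself an old problem. The \emph{Cauchy--Mirimanoff polynomial} $E_n$ is the monic polynomial that remains of $(X+1)^n-X^n-1$ once all factors $X$, $X+1$ and $X^2+X+1$ are removed. Mirimanoff \cite{Mi} conjectured in 1903 that $E_p$ is irreducible over $\Q$ for primes $p\geq11$, and Helou \cite{He} raised the question for general $n$. Irreducibility is known for some families of composite $n$, such as twice a prime (Filaseta; see \cite{He}) and those in \cite{Na}. Beukers \cite{Be} proved that the $E_n$ are pairwise coprime.

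\begin{thm}\label{thm:CM}
Assume $abc(\kappa)$. Then for all sufficiently large $n$, the polynomial $E_n$ has at most $\kappa$ irreducible factors in $\Q[X]$, counted with multiplicity. In particular, if $abc(\kappa)$ holds for some $\kappa<2$, then $E_n$ is irreducible for all sufficiently large $n$.
\end{thm}

Our method applies over any number field, and to points of degree almost as large as the genus of $F_n$. We call $(x:y:z)\in F_n$ \emph{degenerate} if $xyz=0$ or if $x/z$ and $y/z$ are multiplicatively dependent.

\begin{thm}\label{thm:general}
Assume the uniform $abc$-conjecture, let $K$ be a number field, and let $0<\epsilon<1$. Then the following statements hold for all $n\gg_{K,\epsilon}0$:
\begin{enumerate}
\item[\textup{(1)}] Let $C$ be a plane curve of degree $d\leq n^{1-\epsilon}$ that is defined and irreducible over $K$. Then the nondegenerate points of $C\cap F_n$, if there are any, form a single Galois orbit over $K$. This orbit has at least $(1-\epsilon)dn$ points, and $C$ meets $F_n$ transversally along it.
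\item[\textup{(2)}] Let $P\in F_n$ be nondegenerate with $k=[K(P):K]\leq n^{2-\epsilon}$. Then there is a plane curve $C$, defined and irreducible over $K$ and of degree $d$ with $(1-\epsilon)dn\leq k\leq dn$, such that the conjugates of $P$ are exactly the nondegenerate points of $C\cap F_n$.
\end{enumerate}
\end{thm}

\begin{rem}
Descriptions of low degree points that rest on Faltings' theorem, such as those in \cite{DK}, leave out a finite set of points on each curve. Likewise, Hilbert's irreducibility theorem leaves out a thin set of curves $C$. Neither kind of exception occurs in Theorem \ref{thm:general}, and the threshold for $n$ does not depend on the height of $C$ or of $P$.
\end{rem}

We record three consequences. The first is Fermat's Last Theorem over all number fields of degree slightly less than the exponent.

\begin{cor}\label{cor:FLT}
Assume the uniform $abc$-conjecture. If $p$ is a sufficiently large prime and $L$ is any number field with $[L:\Q]\leq p-8$, then every point of $F_p(L)$ is trivial.
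\end{cor}

The second extends Mirimanoff's conjecture from $\ell$ to the other rational lines.

\begin{cor}\label{cor:lines}
Assume the uniform $abc$-conjecture, and let $p$ be a sufficiently large prime. Then for all $a,b\in\Q$, the polynomial $(aX+b)^p-X^p-1$ becomes constant or irreducible over $\Q$ once all factors $X$, $X+1$ and $X^2+X+1$ are removed.
\end{cor}

The third makes Theorem \ref{thm:general} more precise when the degree is a bounded multiple of $p$.

\begin{cor}\label{cor:linear}
Assume the uniform $abc$-conjecture, let $D\geq1$ be an integer, and let $p\gg_D0$ be prime. If $P\in F_p$ is nondegenerate of degree at most $Dp$, then the conjugates of $P$ are exactly the nontrivial points of $C\cap F_p$ for some plane curve $C/\Q$ of degree at most $D$.
\end{cor}

Finally, we give an unconditional bound in the direction of Theorem \ref{thm:CM}. The best earlier bound that we know is that of Tzermias \cite{Tz2}, which has order $(\log p)^{1/3}$ and applies when $p\equiv2\pmod3$.

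\begin{thm}\label{thm:unconditional}
There is an absolute constant $c>0$ such that, for every prime $p\geq11$, each irreducible factor of $E_p$ in $\Q[X]$ has degree at least $c\,p^{1/3}(\log p)^{-2/3}$.
\end{thm}

\section{Proofs}

Let $K$ be a number field. For each place $v$ of $K$, let $|\cdot|_v$ be the absolute value that extends the usual one on $\Q$, fix an extension of it to $\overline K$, and put $\lambda_v=[K_v:\Q_v]/[K:\Q]$. Given a nonzero polynomial $G$ over $K$, let $M_v(G)$ be the Mahler measure of $G$ if $v$ is archimedean, and the largest absolute value of a coefficient of $G$ otherwise. Set
\[m(G)=\sum_v\lambda_v\log M_v(G).\]
Each $M_v$ is multiplicative. By Jensen's formula, $M_v(G)$ is at least the absolute value of the leading coefficient of $G$ in the lexicographic order. Hence $m(G)\geq0$ by the product formula. If $G$ is a binary form, then $m(G)$ is the sum of the heights of its roots in $\mathbb{P}^1$.

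We use three lower bounds for heights, due respectively to Amoroso and David \cite{AD}, to Amoroso and Zannier \cite{AZ}, and to Zagier \cite{Za}.

\begin{prop}\label{prop:heights}
There are absolute constants $c_0,A>0$ such that the following statements hold:
\begin{enumerate}
\item[\textup{(1)}] If $x,y$ are multiplicatively independent elements of a number field of degree $D$, then $h(x)h(y)\geq c_0D^{-1}(\log3D)^{-A}$.
\item[\textup{(2)}] If $u\in\overline{\Q}^*$ is not a root of unity and $D=[\Qab(u):\Qab]$, then $h(u)\geq c_0D^{-1}(\log2D)^{-13}$.
\item[\textup{(3)}] If $\alpha\in\overline\Q$ is not a root of $X(X+1)(X^2+X+1)$, then $h(\alpha)+h(\alpha+1)\geq\frac12\log\frac{1+\sqrt5}{2}>0.24$.
\end{enumerate}
\end{prop}

The $abc$-conjecture enters only through the next lemma, which is the standard height bound for a Fermat equation. Bounds of this type are also set against lower bounds for heights in \cite{Hi}, to prove irreducibility in large degree over a fixed field. In our case the field varies, so the discriminant term must be kept.

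\begin{lem}\label{lem:abc}
Assume $abc(\kappa)$, and let $P=(x:y:z)\in F_n(L)$ with $xyz\neq0$. Then
\[nh(P)\leq\kappa\big(3h(P)+\rho(L)\big)+B.\]
\end{lem}

\begin{proof}
By the product formula on $L$,
\[3h(P)=\sum_v\lambda_v\log\frac{\max\{|x|_v,|y|_v,|z|_v\}^3}{|xyz|_v}.\]
Every term is nonnegative, and a prime $\mathfrak{p}$ at which the valuations of $x,y,z$ are not all equal contributes at least $\log N(\mathfrak{p})/[L:\Q]$. Hence $\rad_L(x^n:y^n:z^n)\leq3h(P)$. Now apply $abc(\kappa)$ to $x^n+y^n=z^n$.
\end{proof}

Our main tool is the following unconditional upper bound for the discriminant. We write $r_+=\max\{r,0\}$.

\begin{prop}\label{prop:disc}
Let $G\in K[X,Y,Z]$ be a form of degree $d$ that is irreducible over $K$, and let $P=(x:y:1)$ be a zero of $G$. Put $L=K(P)$, $k=[L:K]$ and $q=k/d$. Then
\[
\rho(L)-\rho(K)\leq2(q+2d)\,h(P)-\frac{(q-d)_+^2}{k}\,m(G)+2\log(q+2d+1).
\]
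\end{prop}

\begin{rem}
Step (2) below is the determinant argument of Silverman \cite{Si}; see also \cite{RT}. Step (3) is an elementary lower bound for an arithmetic Hilbert function; compare \cite{DP}. For points of bounded degree on a fixed curve, a related estimate for Vojta's arithmetic discriminant is given by Song and Tucker \cite{ST}. What we need beyond these results is the negative term, together with uniformity in $G$ and $k$.
\end{rem}

\begin{proof}
Since $G$ is irreducible and vanishes at $P$, it is not divisible by $Z$. We may therefore set $Z=1$ and regard $G$ as an irreducible polynomial of degree $d$ in $K[X,Y]$. Let $P_1,\dots,P_k$ be the conjugates of $P$ over $K$. For $j\geq0$, let $\M_j$ be the set of monomials in $X,Y$ of degree at most $j$, and let $V_j$ be its span over $K$. Put $t=\lfloor q\rfloor+2d$.

\smallskip
\noindent\textbf{Step (1):} Evaluation at $P$ maps $V_t$ onto $L$. Indeed, for $e=\lfloor q\rfloor+d$ we have
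\[\dim V_e/GV_{e-d}=de-\frac{d(d-3)}2>k-d+d^2-\frac{d(d-3)}2>k.\]
So some $H\in V_e$ vanishes at $P$ and is not divisible by $G$. Since $G$ is irreducible, the projective curves $G=0$ and $H=0$ have no common component. By the Koszul resolution, their intersection imposes independent conditions on forms of any degree at least $d+\deg H-2$. The same is then true of its subscheme $\{P_1,\dots,P_k\}$. As $t\geq d+e-2$, the claim follows.

For a subset $J\subseteq\M_t$ with $k$ elements, taken in lexicographic order, let $D_J=\det(\mu(P_i))_{i\leq k,\,\mu\in J}$. Then $D_J^2\in K$, and the vector $\mathbf{D}=(D_J)_J$ is nonzero. For any vector, let $\|\cdot\|_v$ be the Euclidean norm if $v$ is archimedean and the maximum norm otherwise. We estimate
\[\Sigma=\sum_v\lambda_v\log\|\mathbf{D}\|_v\]
from above and from below.

\smallskip
\noindent\textbf{Step (2):} For the upper bound, write $P_i=(x_i:y_i:1)$ and $R_v=\prod_i\max\{|x_i|_v,|y_i|_v,1\}$, so that $\sum_v\lambda_v\log R_v=kh(P)$. If $v$ is archimedean, then the Cauchy--Binet formula and Hadamard's inequality give
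\[\|\mathbf{D}\|_v\leq|\M_t|^{k/2}R_v^t\leq(t+1)^kR_v^t.\]
If $v$ is finite, choose $\gamma\in L^*$ with $|\gamma|_w=\max\{|x|_w,|y|_w,1\}^{-1}$ at every place $w\mid v$ of $L$. The elements $\gamma^t\mu(P)$ with $\mu\in J$ are integral at all these places. Hence their discriminant $N_{L/K}(\gamma)^{2t}D_J^2$ is divisible at $v$ by the relative discriminant $\mathfrak{d}$ of $L/K$. Since $|N_{L/K}(\gamma)|_v=R_v^{-1}$, we obtain
\[\|\mathbf{D}\|_v\leq|\mathfrak{d}|_v^{1/2}R_v^t.\]
The tower formula for discriminants says that $\sum_{v\nmid\infty}\lambda_v\log|\mathfrak{d}|_v=-k(\rho(L)-\rho(K))$. Therefore
\begin{equation}\label{eq:upper}
\Sigma\leq kt\,h(P)+k\log(t+1)-\frac k2\big(\rho(L)-\rho(K)\big).
\end{equation}

\smallskip
\noindent\textbf{Step (3):} We now show that
\begin{equation}\label{eq:lower}
\Sigma\geq\tfrac12(q-d)_+^2\,m(G).
\end{equation}
The product formula, applied to one nonzero $D_J^2$, gives $\Sigma\geq0$. So we may assume that $q>d$. Put $s=\lceil q\rceil-1$, so that $d\leq s\leq t$ and $sd<k$. By B\'ezout's theorem, every element of $V_s$ that vanishes at $P$ is divisible by $G$. Thus the kernel of the evaluation map $V_s\to L$ is $U=GV_{s-d}$. Its dimension is
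\[u=\binom{s-d+2}{2}\geq\tfrac12(q-d)^2.\]
Let $N=\dim V_s/U$. By Step (1), there is a set $J_0\subseteq\M_t\setminus\M_s$ of $k-N$ monomials whose values at $P$, together with the image of $V_s$, span $L$.

Consider two functions of $H_1,\dots,H_N\in V_s$. The first is the determinant of the values at $P_1,\dots,P_k$ of $H_1,\dots,H_N$ and the monomials in $J_0$. The second is the determinant of the coefficient vectors of $H_1,\dots,H_N$ and the polynomials $\mu G$ with $\mu\in\M_{s-d}$. Both are nonzero alternating $N$-linear forms on the $N$-dimensional space $V_s/U$, so they are proportional. Let $\mathbf{G}$ be the vector of $u\times u$ minors of the coefficient matrix of the $\mu G$. Taking the $H_i$ to be monomials, we find that the entries $D_{I\cup J_0}$ of $\mathbf{D}$, with $I\subseteq\M_s$ and $|I|=N$, are the entries of $\beta\mathbf{G}$ up to sign and order. Here $\beta$ is a constant with $\beta^2\in K^*$. The product formula now gives
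\[\Sigma\geq\sum_v\lambda_v\log\|\mathbf{G}\|_v.\]

It remains to check that $\|\mathbf{G}\|_v\geq M_v(G)^u$ for all $v$. If $v$ is finite, scale $G$ so that $M_v(G)=1$. The reductions of the $\mu G$ are then linearly independent over the residue field, and so $\|\mathbf{G}\|_v=1$. If $v$ is archimedean, then $\|\mathbf{G}\|_v$ is the volume spanned by the coefficient vectors of the $\mu G$. This volume is the product over $\mu$ of the distance from $\mu G$ to the complex span of those $\nu G$ with $\nu$ lexicographically smaller than $\mu$. Each such distance is the Euclidean norm of a polynomial $QG$, where $Q$ has leading term $\mu$. By Parseval's identity and Jensen's inequality, that norm is at least $M_v(QG)=M_v(Q)M_v(G)\geq M_v(G)$.

Hence $\Sigma\geq u\,m(G)$, which proves \eqref{eq:lower}. The proposition follows from \eqref{eq:upper} and \eqref{eq:lower}, since $t\leq q+2d$.
\end{proof}

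In the other direction, $m(G)$ bounds the total height of the intersection with $F_n$. This is a form of the arithmetic B\'ezout theorem \cite{BGS}. We give a direct proof, because we need an error term that does not grow with $n$.

\begin{lem}\label{lem:bezout}
Let $G\in K[X,Y,Z]$ be a nonzero form of degree $d<n$, and let $i(P)$ be the intersection multiplicity of the curve $G=0$ and $F_n$ at $P$. Then
\[\sum_{P\in F_n(\overline K),\;xyz\neq0}i(P)h(P)\leq n\,m(G)+d\log16.\]
\end{lem}

\begin{proof}
There is a form $\Phi$ of degree $dn$ over $K$ such that
\[\Phi(X^n,Y^n,Z^n)=\prod_{\zeta^n=\xi^n=1}G(\zeta X,\xi Y,Z),\]
and $M_v(\Phi)=M_v(G)^{n^2}$ for all $v$. Since $F_n$ is irreducible and $d<n$, no factor on the right vanishes identically on $F_n$. Hence the binary form $g(X,Y)=\Phi(X,Y,X+Y)$ is nonzero. At finite places, $M_v(g)\leq M_v(\Phi)$. At archimedean places, Mahler's inequality \cite{Ma} bounds the sum of the absolute values of the coefficients of $\Phi$ by $4^{dn}M_v(\Phi)$. There we obtain
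\[M_v(g)\leq\max_{|X|=|Y|=1}|g(X,Y)|_v\leq8^{dn}M_v(\Phi).\]
Thus $m(g)\leq n^2m(G)+dn\log8$. We regard the $dn$ roots of $g$ as points $(X:Y:X+Y)$ of $\ell$, which increases each height by at most $\log2$. Their heights then add up to at most $n^2m(G)+dn\log16$.

Now consider the map $\pi:F_n\to\ell$ given by $\pi(x:y:z)=(x^n:y^n:z^n)$. Where $xyz\neq0$, it is unramified, and the pairs $(\zeta,\xi)$ act simply transitively on its fibers. So the multiplicity of $\pi(P)$ as a root of $g$ is the sum of $i(P')$ over the points $P'$ with $\pi(P')=\pi(P)$. Since $h(\pi(P))=nh(P)$, the lemma follows after dividing by $n$.
\end{proof}

We say that $P\in F_n$ is \emph{small} if $h(P)<(\log n)^2/n$. The points with $xyz=0$ have height zero, so they are small. The three preceding estimates show that an orbit that is not small carries at least about $1/\kappa$ of the total height allowed by Lemma \ref{lem:bezout}. This gives the following statement.

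\begin{prop}\label{prop:orbits}
Assume $abc(\kappa)$, let $K$ be a number field, and let $\epsilon>0$. Then there are constants $\eta>0$ and $n_0$ such that the following statements hold for all $n\geq n_0$ and all plane curves $C$ of degree $d\leq\eta n$ that are defined and irreducible over $K$:
\begin{enumerate}
\item[\textup{(1)}] The points of $C\cap F_n$ that are not small form at most $\kappa$ Galois orbits over $K$, each orbit being counted with its intersection multiplicity.
\item[\textup{(2)}] Each of these orbits has at least $\big(1-\sqrt{1-1/\kappa}-\epsilon\big)dn$ points.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\eta>0$ so small that $\theta=1-8\kappa\eta$ satisfies
\[\theta\geq\tfrac12,\qquad\kappa/\theta^3<\lfloor\kappa\rfloor+1,\qquad2(1-\theta^2)\leq\epsilon^2.\]
Let $G$ be an irreducible equation for $C$ and put $m=m(G)$. Suppose that $P\in C\cap F_n$ is not small; if there is no such point, there is nothing to prove. Put $h=h(P)$, $k=[K(P):K]$ and $q=k/d$. B\'ezout's theorem gives $q\leq n$, and so $q+2d+1\leq2n$. By Lemma \ref{lem:abc} and Proposition \ref{prop:disc},
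\[\frac{nh}{\kappa}+\frac{(q-d)_+^2}{k}\,m\leq2qh+4dh+\Big(3h+\frac B\kappa+\rho(K)+2\log2n\Big).\]
Since $nh\geq(\log n)^2$, the term in parentheses is at most $\eta nh$ when $n_0$ is large. Also $4dh\leq4\eta nh$ and $1/\kappa-5\eta\geq\theta/\kappa$. Therefore
\[\frac{\theta nh}{\kappa}+\frac{(q-d)_+^2}{k}\,m\leq2qh.\]
As $m\geq0$, it follows that $q\geq n/(4\kappa)$. Hence $d/q\leq4\kappa\eta<1$ and $(q-d)^2\geq\theta q^2$. Using $k=dq$, we arrive at
\begin{equation}\label{eq:key}
\theta\Big(\frac{nh}{\kappa}+\frac{qm}{d}\Big)\leq2qh.
\end{equation}
By the inequality of arithmetic and geometric means, the left side is at least $2\theta\sqrt{nhqm/(\kappa d)}$. After squaring and rearranging, we get
\begin{equation}\label{eq:share}
kh\geq\frac{\theta^2}{\kappa}\,nm.
\end{equation}

Let $W$ be the sum of $i(P')h(P')$ over all points $P'\in C\cap F_n$ that are not small. Then $W\geq kh\geq d(\log n)^2/(4\kappa)$, so that $d\log16\leq(1-\theta)W$ when $n_0$ is large. Lemma \ref{lem:bezout} therefore gives
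\begin{equation}\label{eq:total}
\theta W\leq nm.
\end{equation}
By \eqref{eq:share} and \eqref{eq:total}, every orbit that is not small satisfies $kh\geq\theta^3W/\kappa$. On the other hand, $W$ is the sum of the numbers $kh$ over these orbits, counted with multiplicity. So there are at most $\kappa/\theta^3<\lfloor\kappa\rfloor+1$ of them, which proves (1).

For (2), note that \eqref{eq:total} implies $nm\geq\theta kh=\theta dqh$. Substitute this into \eqref{eq:key}, divide by $nh$, and put $r=q/n\leq1$. The result is $\theta/\kappa+\theta^2r^2\leq2r$. Hence
\[(1-r)^2\leq1-\frac1\kappa+2(1-\theta^2)\leq1-\frac1\kappa+\epsilon^2.\]
Thus $r\geq1-\sqrt{1-1/\kappa}-\epsilon$, and (2) follows because $k=rdn$.
\end{proof}

To apply Proposition \ref{prop:orbits}, we need a curve through a given point, and we need to know that the point is not small.

\begin{lem}\label{lem:notsmall}
Let $K$ be a number field, let $P\in F_n(\overline K)$, and put $k=[K(P):K]$.
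\begin{enumerate}
\item[\textup{(1)}] The point $P$ lies on a plane curve of degree at most $\sqrt{2k}$ that is defined and irreducible over $K$.
\item[\textup{(2)}] Let $0<\epsilon<1$ and $n\gg_{K,\epsilon}0$. If $P$ is nondegenerate and $k\leq n^{2-\epsilon}$, then $P$ is not small.
\end{enumerate}
\end{lem}

\begin{proof}
The forms of degree $\lfloor\sqrt{2k}\rfloor$ make up a space of dimension greater than $k$. So some nonzero form of this degree over $K$ vanishes at $P$, and one of its irreducible factors gives (1). For (2), write $P=(x:y:1)$. Then $h(P)^2\geq h(x)h(y)$, and Proposition \ref{prop:heights}(1) gives $h(P)\gg_{K,\epsilon}n^{-1+\epsilon/4}$.
\end{proof}

When the exponent is prime, the degenerate points can be handled by Kummer theory.

\begin{lem}\label{lem:degenerate}
For all sufficiently large primes $p$, every degenerate point of $F_p$ is either trivial or has degree at least $p-1$.
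\end{lem}

\begin{proof}
Let $P\in F_p$ be degenerate of degree less than $p-1$. If one coordinate of $P$ is zero, then the ratio of the other two is a $p$th root of unity up to sign. Since $\Q(P)$ contains no primitive $p$th root of unity, $P$ is trivial. So we may write $P=(x:y:1)$ with $xy\neq0$.

\smallskip
\noindent\textbf{Case (1):} Suppose that $x$ and $y$ are roots of unity. Then $x^p+y^p=1$ forces $\{x^p,y^p\}=\{\omega,\omega^{-1}\}$. The orders of $x$ and $y$ are prime to $p$, so both are sixth roots of unity. Hence $\{x,y\}=\{\omega,\omega^{-1}\}$ and $P$ is trivial.

\smallskip
\noindent\textbf{Case (2):} Otherwise, the group generated by $x$ and $y$ has rank one. Thus $x=\zeta u^a$ and $y=\xi u^b$, where $\zeta,\xi$ are roots of unity, $u\in\Q(P)^*$ is not a root of unity, and $(a,b)\neq(0,0)$. The number $w=u^p$ satisfies
\[\zeta^pw^a+\xi^pw^b=1.\]
List the exponents $0,a,b$ as $e_0\leq e_1\leq e_2$ and put $N=e_2-e_0\geq1$. After replacing $u$ by $u^{-1}$ if necessary, we may assume that $e_2-e_1\geq N/2$. The equation then shows that $w$ is an algebraic integer, that $[\Qab(w):\Qab]\leq N$, and that $|w|^{N/2}\leq2$ in every complex embedding. In particular, $h(w)\leq(2\log2)/N$.

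The field $\Qab(w)$ contains the $p$th roots of unity, so $X^p-w$ is either irreducible over it or splits completely. Since $u$ has degree less than $p$, we conclude that $u\in\Qab(w)$. Therefore $D=[\Qab(u):\Qab]$ is at most $\min\{N,p\}$, and Proposition \ref{prop:heights}(2) gives
\[\frac{c_0}{(\log2p)^{13}}\leq D\,h(u)\leq\frac{N\,h(w)}{p}\leq\frac{2\log2}{p}.\]
This is impossible when $p$ is large.
\end{proof}

We can now prove the conditional results, starting with the one that concerns a single line.

\begin{proof}[(Proof of Theorem \ref{thm:CM})]
The roots $\alpha$ of $E_n$ correspond to points $P=(\alpha:1:\alpha+1)$ of $\ell\cap F_n$, and the multiplicity of $\alpha$ is the intersection multiplicity at $P$. By Proposition \ref{prop:heights}(3), we have
\[h(P)\geq\max\{h(\alpha),h(\alpha+1)\}>0.12.\]
So none of these points is small when $n$ is large, and the theorem follows from Proposition \ref{prop:orbits}(1) with $K=\Q$ and $C=\ell$.
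\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:DK})]
Fix $1<\kappa<4/3$, and choose $\epsilon>0$ such that $1-\sqrt{1-1/\kappa}-\epsilon>1/2$. Let $p$ be a large prime, and let $P\in F_p$ be a nontrivial point of degree $k\leq p-2$. By Lemma \ref{lem:degenerate}, $P$ is nondegenerate. By Lemma \ref{lem:notsmall}, it is not small, and it lies on an irreducible curve $C/\Q$ of degree $d\leq\sqrt{2p}\leq\eta p$. Proposition \ref{prop:orbits}(2) gives $k>dp/2$. Hence $d=1$ and $k>p/2$.

Every nondegenerate point of $C\cap F_p$ has degree at most $p$, so it is not small. Since $\kappa<2$, Proposition \ref{prop:orbits}(1) shows that the divisor cut out by $C$ on $F_p$ is the sum of the conjugates of $P$, each taken once, and an effective divisor $R$ supported on degenerate points. Here $R$ is defined over $\Q$ and
\[2\leq\deg R=p-k<p/2.\]
By Lemma \ref{lem:degenerate}, $R$ is supported on trivial points. Suppose that it is supported on just one. Then that point is rational, and $C$ is the tangent line to $F_p$ there. But the tangent lines at the three rational trivial points are $y=z$, $x=z$ and $x=-y$, and each of them meets $F_p$ in one point only. This contradicts $P\in C$. So $C$ contains two trivial points, and $C=\ell$.

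Finally, the nontrivial points of $\ell\cap F_p$ correspond to the roots of $E_p$, and we have the classical identity
\begin{equation}\label{eq:cauchy}
(X+1)^p-X^p-1=pX(X+1)(X^2+X+1)^eE_p(X),
\end{equation}
where $e=2$ if $p\equiv1\pmod3$ and $e=1$ if $p\equiv2\pmod3$; see \cite{He}. Thus $E_p$ has degree $p-7$ or $p-5$ respectively, and it is irreducible by Theorem \ref{thm:CM}.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:general})]
Choose $1<\kappa<2$ with $\sqrt{1-1/\kappa}\leq\epsilon/2$, and apply Proposition \ref{prop:orbits} with $\epsilon/2$ in place of $\epsilon$. In part (1), we have $d\leq\eta n$ for large $n$, and every point of $C\cap F_n$ has degree at most $dn\leq n^{2-\epsilon}$ over $K$. By Lemma \ref{lem:notsmall}(2), no nondegenerate point of $C\cap F_n$ is small. Part (1) therefore follows from Proposition \ref{prop:orbits}.

In part (2), Lemma \ref{lem:notsmall} shows that $P$ is not small and lies on a curve $C$, irreducible over $K$, of degree $d\leq\sqrt{2k}\leq\eta n$. Proposition \ref{prop:orbits}(2) and B\'ezout's theorem give $(1-\epsilon)dn\leq k\leq dn$. In particular, $d\leq n^{1-\epsilon/2}$ for large $n$. Part (1), with $\epsilon/2$ in place of $\epsilon$, then shows that every nondegenerate point of $C\cap F_n$ is conjugate to $P$.
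\end{proof}

\begin{proof}[(Proof of Corollary \ref{cor:FLT})]
By Theorem \ref{thm:DK}, every nontrivial point of $F_p$ has degree at least $p-7$.
\end{proof}

\begin{proof}[(Proof of Corollary \ref{cor:lines})]
Let $f$ be the polynomial that remains, and suppose that it is not constant. Its roots $\alpha$ correspond, with multiplicity, to points $(\alpha:1:a\alpha+b)$ where $F_p$ meets the line $z=ax+by$. These points are nontrivial, since a trivial point with $y\neq0$ gives a root of $X(X+1)(X^2+X+1)$. If they are all nondegenerate, then $f$ is irreducible by Theorem \ref{thm:general}(1). Otherwise, Lemma \ref{lem:degenerate} shows that $f$ has an irreducible factor of degree at least $p-1$. Any further factor would be linear and would give a nontrivial rational point of $F_p$, contrary to Theorem \ref{thm:DK}.
\end{proof}

\begin{proof}[(Proof of Corollary \ref{cor:linear})]
Apply Theorem \ref{thm:general}(2) with $K=\Q$ and $\epsilon=1/(2D+2)$. The resulting curve has degree $d\leq D/(1-\epsilon)<D+1$. Apart from the conjugates of $P$, it meets $F_p$ in at most $\epsilon dp<p/2$ points. These are degenerate and form a Galois stable set, so they are trivial by Lemma \ref{lem:degenerate}.
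\end{proof}

\section{Unconditional Bounds}

Without the $abc$-conjecture, we replace Lemma \ref{lem:abc} by a lower bound for linear forms in logarithms. The following statement is a special case of Matveev's theorem \cite{Mat}, in the form given in \cite[Theorem 9.4]{BMS}.

\begin{prop}\label{prop:matveev}
There is an absolute constant $c_1$ with the following property. If $\beta\in\mathbb{C}^*$ is algebraic of degree at most $k$, and $b\geq1$ is an integer with $\beta^b\neq1$, then
\[\log|\beta^b-1|\geq-c_1k^2\log(3k)\log(3b)\big(kh(\beta)+1\big).\]
\end{prop}

\begin{proof}[(Proof of Theorem \ref{thm:unconditional})]
Let $\alpha$ be a root of $E_p$ of degree $k$, and put $h=h(\alpha:1:\alpha+1)$. As in the proof of Theorem \ref{thm:CM}, we have $h>0.12$. By \eqref{eq:cauchy}, the monic polynomial $E_p$ has integer coefficients, so $\alpha$ is an algebraic integer. Hence $h$ is the average of $\log\max\{|\alpha|,1,|\alpha+1|\}$ over the complex embeddings of $\Q(\alpha)$.

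Fix an embedding in which this maximum is at least $e^h$, and list $\alpha$, $1$, $\alpha+1$ as $\gamma_1,\gamma_2,\gamma_3$ with $|\gamma_1|\leq|\gamma_2|\leq|\gamma_3|$. Then $0<|\gamma_1/\gamma_3|\leq e^{-h}$. The number $\beta=\gamma_2/\gamma_3$ has degree at most $k$, height at most $h$, and absolute value at most $1$. The relation $\alpha^p+1=(\alpha+1)^p$ shows that, for a suitable sign,
\[0<|\beta^p\pm1|=|\gamma_1/\gamma_3|^p\leq e^{-ph}<1.\]
In particular $\beta^p\neq\pm1$, and so $0<|\beta^{2p}-1|\leq2e^{-ph}$. Since $k\leq p$ and $h>0.12$, Proposition \ref{prop:matveev} gives $ph\ll k^3h(\log p)^2$. Dividing by $h$ proves the theorem.
\end{proof}

\end{document}
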